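# A short proof that bracelets are theta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandel and Qin proved that the tagged bracelets of a marked surface are the theta functions of its cluster algebra, classical or quantum, up to a power of 4 on the once-punctured torus. We give a much shorter proof of the full statement. One argument handles all weighted unions of loops on all surfaces, directly at the quantum level. The exceptional factor is read off from a logarithm.

## 1. Introduction

Let Σ be a triangulable marked surface. A weighted tagged simple multicurve $C$ determines a bracelet $\langle C\rangle$, with leading exponent $g(C)$ [FG, MSW2, Th, MQ]. The cluster scattering diagram determines theta functions $\vartheta_p$ [GHKK, DM]. Definitions are recalled in §2.

**Theorem** (Mandel–Qin [MQ, Theorem 1.1]). *Let $k$ be the total weight of the notched arcs of $C$ that lie in once-punctured tori.*

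1. *If $k=0$, then $\langle C\rangle=\vartheta_{g(C)}$ for every choice of coefficients, in both the quantum and the classical setting.*
2. *In the coefficient-free classical setting, $\langle C\rangle=4^k\vartheta_{g(C)}$.*

**Previous work.** The proof in [MQ] first treats unpunctured surfaces. A gluing lemma, based on Thurston's positivity theorem [Th], reduces a single loop to an annular and a non-annular case. The latter needs an induction on the genus and a separate argument for weights. Unions of loops need a study of the chambers of truncated scattering diagrams. Punctures are then added by cutting, and three appendices treat folding, once-punctured closed surfaces and the Donaldson–Thomas transformation.

Cheung, Magee, Mandel and Muller [CMMM] have since proved a general gluing theorem, which also covers annular loops. Chen, Mandel and Qin [CMQ] used the theorem to compare cluster and stability scattering diagrams. I know of no other complete proof.

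**What is new.** The proof below uses no gluing, no classification of loops, no induction on the genus and no folding of scattering diagrams. It does not use Thurston's theorem or any result of [MQ]. It has three new ingredients.

- A counting argument (Lemma 2) shows that, in a suitable grading, a simple loop has exactly two monomials of top degree. This lets us treat all loops at once in §4.
- The quantum Laurent positivity theorem of Cho, Kim, Kim and Oh [CKKO], which [MQ] quotes, is proved in one paragraph by ordering the fundamental group (Lemma 1).
- On once-punctured closed surfaces, a character of the wall-crossing group computes the factor between notched arcs and theta functions (§6). On the torus, with arbitrary coefficients, the factor is $(1+y_1y_2y_3)^{2k}$. This confirms a computation of Min Huang reported in [MQ].

Several ideas come from [MQ]: using Yurikusa's density theorem, using finite orbits under Dehn twists (see also [RS]), the freezing argument in Proposition 5, and studying a notched arc through a cover and its two neighbouring loops.

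## 2. Definitions and quoted results

### Seeds

We regard a tagged triangulation Δ as its set of interior arcs, with exchange matrix $B=(b_{\alpha\beta})$. Ideal triangulations correspond to the tagged ones having a plain end at every puncture. They are connected by flips, and some ideal triangulation has no self-folded triangle. Every tagged triangulation gives a seed, except that on a once-punctured closed surface only the plain ones do [FST, FT].

A quantum seed at Δ has a lattice $M=\mathbb Z^\Delta\oplus M_{\rm frozen}$. Write $\bar m\in\mathbb Z^\Delta$ for the unfrozen part of $m\in M$, and put $\langle m,n\rangle=\sum_{\alpha\in\Delta}m_\alpha n_\alpha$. There are a linear map $\omega:\mathbb Z^\Delta\to M$, a skew form Λ and a number $d>0$ with
$$\overline{\omega n}=Bn,\qquad \Lambda(m,\omega n)=d\langle m,n\rangle .$$
In particular ω is injective. Multiplication is $z^mz^{m'}=t^{\Lambda(m,m')}z^{m+m'}$. Put $x_\alpha=z^{e_\alpha}$, $y^n=z^{\omega n}$ and $y_\alpha=y^{e_\alpha}$. We allow roots of $t$ and square roots of frozen variables.

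A series is *pointed at* $p$ if it equals $\sum_{n\in\mathbb N^\Delta}c_nz^{p+\omega n}$ with $c_0=1$. We write $f\ge f'$ if each coefficient of $f-f'$ is a nonnegative integer combination of powers of $t$.

A classical seed need not admit a form Λ. Its bracelets and theta functions are then defined by keeping the $c_n$ obtained with principal coefficients. So it suffices to treat seeds that admit Λ.

### Theta functions

The cluster scattering diagram is the unique consistent diagram whose incoming walls are the hyperplanes $e_\alpha^\perp$, carrying the dilogarithms of the $y_\alpha$. Its walls are cones in hyperplanes $n^\perp$, with $n\in\mathbb N^\Delta$, pulled back from $\mathbb R^\Delta$. Such a wall is *incoming* if it contains $\omega n$.

Broken lines with initial exponent $p$ and generic endpoint $Q$ define $\vartheta_{p,Q}$. We write $\vartheta_p$ when $Q$ is in the positive chamber. Let $f_Q$ be the image of $f$ under wall-crossing from the positive chamber to $Q$. Then $(\vartheta_p)_Q=\vartheta_{p,Q}$. We use the following basic facts from [GHKK, §§1, 3, 4, 6] and [DM].

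**(T1)** The series $\vartheta_{p,Q}$ is pointed at $p$, and $\vartheta_{p,Q}\ge0$. Products of theta functions are nonnegative combinations of theta functions. Cluster monomials are theta functions. Setting $t=1$ gives the classical theta functions.

**(T2)** Each seed Δ′ has a chamber, spanned modulo frozen directions by the $g$-vectors of its arcs. For $Q$ in this chamber, a linear change of exponents turns $f_Q$ into the Laurent expansion of $f$ in Δ′. The same change turns $\vartheta_{p,Q}$ into the theta function $\vartheta_{p'}$ of Δ′, where $p'$ is the tropical mutation of $p$.

**(T3)** The coefficients $c_n$ of $\vartheta_{p,Q}$, as Laurent polynomials in $t^d$, depend only on $(B,\bar p,\bar Q)$. They do not change if all three are negated. If $n$ is supported on $J\subset\Delta$, then $c_n$ depends only on the restrictions of these data to $J$. For block diagonal $B$, the coefficients are products over the blocks.

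The statements in (T3) follow from uniqueness of the diagram. Negating it gives the diagram of $-B$. Setting $y_\alpha=0$ for $\alpha\notin J$ gives the diagram of $B|_J$. The product of two diagrams is the diagram of the block sum. Since bracelets also factor over components, **we assume from now on that Σ is connected.**

**(T4)** A series $f$ pointed at $g$ has a unique expansion $f=\sum a_p\vartheta_p$, over $p\in g+\omega\mathbb N^\Delta$. For generic $Q$ close enough to $p$, the coefficient of $z^p$ in $f_Q$ is $a_p$.

We recall the reason (see also [Ma]). Only walls in finitely many hyperplanes affect this coefficient. For $Q$ near $p$, the ray $Q+\mathbb R_{\ge0}p$ meets none of these hyperplanes. A broken line with final exponent $p$ arrives along this ray, so it has no bends.

### Curves

A *loop* is a simple closed curve that is neither contractible nor peripheral to a puncture. Curves are taken in minimal position. An ideal triangulation cuts a curve into *segments*, each cutting off a corner of a triangle.

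Direct all segments so that they turn the same way around their corners. Choose this direction so that, without self-folded triangles, $b_{\alpha\beta}$ is the number of corners directed $\alpha\to\beta$ minus the number directed $\beta\to\alpha$.

For an integral lamination $P$, let $g_\Delta(P)\in\mathbb Z^\Delta$ be minus its vector of shear coordinates.

**(S1)** The map $g_\Delta$ is a bijection from laminations to $\mathbb Z^\Delta$. It is additive on disjoint unions, and it changes under flips by tropical mutation [FT, Chapters 12–13].

**(S2)** Suppose Δ has no self-folded triangles. By definition, each point of $P\cap\alpha$ contributes to $g_\Delta(P)_\alpha$ half the number of segments ending there minus half the number starting there.

For a puncture $v$, let $n_v\in\mathbb N^\Delta$ count the ends of arcs at $v$. Then $Bn_v=0$. The sum $\langle g_\Delta(P),n_v\rangle$ telescopes to the number of ends of $P$ spiralling into $v$, with a sign given by their common direction. The $g$-vector of a tagged arc is $g_\Delta$ of its elementary lamination [Re, Y]. Its pairing with $n_v$ is therefore its number of plain ends at $v$ minus its number of notched ends at $v$.

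**(S3)** The chambers of seeds are dense in $M_{\mathbb R}$, except on a once-punctured closed surface. There they are dense in the half-space $\langle\cdot,n_v\rangle\ge0$ [Y, Theorem 1.2].

**(S4)** A lamination that crosses a loop essentially has an infinite orbit under the Dehn twist about that loop. See, for example, [Y, Theorem 2.10].

### Bracelets

Let $L$ be a loop and $V$ its set of intersection points with an ideal triangulation Δ. Call $U\subset V$ *closed* if no segment runs from $V\setminus U$ into $U$. Let $n(U)\in\mathbb Z^\Delta$ count the points of $U$ on each arc, and put $\delta_L=n(V)$.

There is the usual adjustment for a self-folded triangle with inner edge $r$ and outer edge $\ell$: a point on $r$ counts as $e_r-e_\ell$. A passage $\ell\to r\to\ell$ then contributes $0$, $e_\ell$, $e_r$ or $e_\ell+e_r$ to $n(U)$, for $U$ closed.

Thus $\delta_L$ lists the intersection numbers of $L$ with the tagged arcs of Δ. We use this description as its definition for every tagged triangulation. For closed $U$ we have $0\le n(U)\le\delta_L$, with equality only for $U=\emptyset$ and $U=V$ respectively. Without self-folded triangles, (S2) gives $g_\Delta(L)=-\frac12B\delta_L$.

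The element $[L]$ is the Bonahon–Wong quantum trace. On unpunctured surfaces it is the element $L$ of Muller's skein algebra [Lê]. At $t=1$ it is the trace of the monodromy. We need two facts from its construction [BW].

**(Q1)** Its expressions in different ideal triangulations are related by quantum mutation.

**(Q2)** Suppose the segments of $L$ in each triangle are totally ordered. Suppose also that these orders are *compatible*: the two sides of each arc induce the same order on its points. Use the orders as heights. The biangles in the Bonahon–Wong state sum then contribute only Kronecker deltas, and the sum reads
$$[L]=\sum_{U\text{ closed}}t^{e(U)}y^{\,n(U)-\delta_L/2}.\tag{1}$$
The term of $U$ is a product of Weyl-normalized monomials, one for each segment, multiplied within each triangle in the given order. (This observation is the starting point of [CKKO].)

Now write $C=A\sqcup\Gamma$, where $A$ consists of arcs and $\Gamma=\sum w_iL_i$ consists of disjoint non-isotopic loops. Then
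$$\langle C\rangle=\langle A\rangle\langle\Gamma\rangle,\qquad \langle\Gamma\rangle=\prod_iT_{w_i}([L_i]),$$
where $T_w(\lambda+\lambda^{-1})=\lambda^w+\lambda^{-w}$. The factor $\langle A\rangle$ is a cluster monomial, except for notched arcs on a once-punctured closed surface. That case is defined in §6.

## 3. Two lemmas about one loop

**Lemma 1.** *Formula (1) holds in every ideal triangulation, with $e(\emptyset)=e(V)=0$. Moreover, $T_w([L])\ge0$ for all $w\ge1$.*

*Proof.* The fundamental group of the surface minus its punctures is free. It therefore has a total order invariant under conjugation, such as the Magnus order [CR]. Orient $L$. Label each lift of $L$ to the universal cover by the generator of its stabilizer that moves it forwards. Since $L$ is simple, its class is not a proper power, so it generates its own centralizer. Hence distinct lifts have distinct labels. A lift meets each triangle at most once, because the dual graph is a tree. Now order the segments in a triangle by lifting the triangle and comparing labels. Changing the lift conjugates all labels simultaneously, so the order is well defined. These orders are compatible by construction, and (1) follows.

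Reversing all the orders is also a compatible choice, and it replaces each $e(U)$ by $-e(U)$. Each of the monomials $y^{\pm\delta_L/2}$ comes from only one $U$. Hence $e(\emptyset)=e(V)=0$.

Write $[L]=\lambda+\lambda^{-1}+\rho$, where $\lambda=y^{-\delta_L/2}$ and $\rho\ge0$. For a central variable $s$, put $K=(1-s\lambda)^{-1}(1-s\lambda^{-1})^{-1}$. Then
$$1+\sum_{w\ge1}T_w([L])s^w=\frac{1-s^2}{1-s[L]+s^2}=\Big(1+\sum_{w\ge1}(\lambda^w+\lambda^{-w})s^w\Big)\sum_{j\ge0}(s\rho K)^j .$$
The right side is nonnegative. ∎

The passage from $[L]$ to $T_w([L])$ goes back to Allegretti and Kim; see [CKKO, §1.3]. The next lemma is a combinatorial form of the stability of band modules.

**Lemma 2.** *Suppose Δ has no self-folded triangles, and let $U\subset V$ be closed.*

*(a) Let $P$ be a lamination without spiralling ends that is disjoint from $L$. Then $\langle g_\Delta(P),n(U)\rangle\le0$ and $\langle g_\Delta(P),\delta_L\rangle=0$.*

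*(b) If $U\ne\emptyset,V$, then $\langle g_\Delta(L),n(U)\rangle<0$.*

*Proof.* For a segment $s$ of $L$, let $\mu(s)\ge0$ be the number of segments of $P$ that cut off the same corner and lie farther from its vertex. We claim that for each point $u\in V$, lying on an arc α,
$$g_\Delta(P)_\alpha=\sum_{s\text{ ends at }u}\mu(s)-\sum_{s\text{ starts at }u}\mu(s).\tag{2}$$

Fix an end $v$ of α. In one adjacent triangle $T$, the segments around $v$ enter α, and those around the other end leave α. In the other triangle $T'$ the opposite holds.

Number the points of $P\cap\alpha$ starting from $v$. Suppose the first $r$ of them go around $v$ in $T$, and the first $r'$ do so in $T'$. By (S2), $g_\Delta(P)_\alpha=r-r'$.

Let $j$ points of $P$ lie between $v$ and $u$, and let $s$ be the segment of $L$ at $u$ in $T$. If $s$ goes around $v$, it ends at $u$ and $\mu(s)=r-j$. Otherwise it starts at $u$ and $\mu(s)=j-r$. In both cases it contributes $r-j$ to the right side of (2). Likewise the segment in $T'$ contributes $j-r'$. This proves (2).

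Sum (2) over $u\in U$. No segment enters $U$ from outside, so
$$\langle g_\Delta(P),n(U)\rangle=-\sum_{s\text{ leaves }U}\mu(s).$$
This gives (a). For (b), let $P$ consist of two parallel copies of $L$, one on each side. Then $\mu(s)\ge1$ for every $s$. Some segment leaves $U$, because $L$ is connected. ∎

## 4. Loops are theta functions

For $\Gamma=\sum w_iL_i$, put
$$\delta_i=\delta_{L_i},\qquad g_i=-\tfrac12\omega\delta_i,\qquad \delta=\sum w_i\delta_i,\qquad g=\sum w_ig_i .$$
By (1), the exponents of $\langle\Gamma\rangle$ in any ideal triangulation have the form
$$\omega(n-\delta/2),\qquad n\in\mathbb Z^\Delta,\quad 0\le n\le\delta.\tag{3}$$

Suppose Δ has no self-folded triangles, and define $\deg z^m=\langle m,\delta\rangle$. Skew-symmetry of $B$ gives $\deg y^n=2\langle g,n\rangle$. By Lemma 2(a), $\langle g_i,\delta_j\rangle=0$ for all $i,j$. So the monomials $z^{g_i}$ commute and have degree zero. By (1) and Lemma 2,
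$$[L_i]=z^{g_i}+z^{-g_i}+(\text{terms of negative degree}).\tag{4}$$
Consequently $\langle\Gamma\rangle$ is pointed at $g$, and
$$\langle\Gamma\rangle=\prod_i(z^{w_ig_i}+z^{-w_ig_i})+(\text{terms of negative degree}).\tag{5}$$

**Proposition 3.** $\langle\Gamma\rangle=\vartheta_g$.

*Proof.* Work in an ideal triangulation Δ without self-folded triangles. Expand $f=\langle\Gamma\rangle$ as $\sum a_p\vartheta_p$, so that $a_g=1$. Each index $p$ lies in $\omega(\frac12\mathbb Z^\Delta)$. Hence $\langle p,n_v\rangle=0$ for every puncture $v$.

*Step 1: all $a_p$ are nonnegative.* The points $Q$ near $p$ with $\langle Q,n_v\rangle>0$ for all $v$ form a nonempty open set. By (S3), this set contains a generic point $Q$ in the chamber of some seed. By (S2), that seed has a plain end at every puncture, so it is an ideal triangulation. Lemma 1, (Q1) and (T2) give $f_Q\ge0$. Then $a_p\ge0$ by (T4).

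It follows that
$$f_Q\ge a_p\vartheta_{p,Q}\qquad\text{for all }p\text{ and all generic }Q.\tag{6}$$
Fix $p$ with $a_p\ne0$, and let $P$ be the lamination with $g_\Delta(P)=\bar p$. By (S2), $P$ has no spiralling ends.

*Step 2: $P$ is disjoint from Γ.* Let τ be the Dehn twist about some $L_i$. By (6), (T2) and (S1), the vector $g_{\tau^j\Delta}(P)=g_\Delta(\tau^{-j}P)$ is the unfrozen part of an exponent of $f$ in the seed $\tau^j\Delta$. All these seeds have the same $B$ and the same δ. By (3), the vector takes only finitely many values as $j$ varies. So $P$ has a finite orbit, and by (S4) it does not cross $L_i$.

*Step 3: $p=g$.* By Step 2 and Lemma 2(a), $\deg z^p=0$. By (6), $z^p$ occurs in $f$. So (5) gives $p=\sum\varepsilon_iw_ig_i$ for some signs $\varepsilon_i$. The two laminations
$$P\sqcup\sum_{\varepsilon_i=-1}w_iL_i\qquad\text{and}\qquad\sum_{\varepsilon_i=+1}w_iL_i$$
therefore have the same coordinates. They are equal by (S1). The $L_i$ are pairwise non-isotopic, so no $\varepsilon_i$ equals $-1$. Thus $p=g$. ∎

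## 5. Adding arcs

**Corollary 4.** *In every seed, $\langle\Gamma\rangle=\vartheta_{-\omega\delta/2}$, and its exponents have the form (3).*

*Proof.* For ideal triangulations, this follows from Proposition 3 and (T2), with the leading exponent read from (1).

Changing all tags at some punctures preserves $B$ and δ. Any given flip can be turned in this way into a flip between ideal triangulations. Indeed, change the tags at each puncture where one of the two triangulations has only notched ends.

The ideal case holds for all coefficients. So every flip carries $\vartheta_{-\omega\delta/2}$ to the corresponding element of the next seed, and the latter has exponents of the form (3). Now induct along flips. ∎

**Proposition 5.** *Let $z^a$ be a cluster monomial of a seed Δ whose arcs are disjoint from Γ. Then $z^a\langle\Gamma\rangle=\vartheta_{a+g}$.*

*Proof.* Let $J\subset\Delta$ be the support of δ, so that $a$ vanishes on $J$. By Corollary 4, $\langle\Gamma\rangle=\vartheta_g=\sum c_nz^{g+\omega n}$, with every $n$ supported on $J$. Since $\Lambda(a,g+\omega n)=d\langle a,n-\delta/2\rangle=0$, we have
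$$z^a\vartheta_g=\sum c_nz^{a+g+\omega n}.$$
By (T3), each of these terms occurs in $\vartheta_{a+g}$ with the same coefficient. Hence $\vartheta_{a+g}\ge z^a\vartheta_g$. On the other hand, $z^a\vartheta_g=\vartheta_a\vartheta_g$ is a nonnegative combination of theta functions, and it is pointed at $a+g$. Hence $z^a\vartheta_g\ge\vartheta_{a+g}$. ∎

This proves the theorem unless Σ is a once-punctured closed surface and $C$ has notched arcs.

## 6. Notched arcs on once-punctured closed surfaces

Let $\mathfrak p$ be wall-crossing from the negative chamber to the positive chamber, and let $\nu(z^m)=z^{-m}$. The next lemma holds on any surface.

**Lemma 6.** *Suppose Δ has no self-folded triangles.*

*(a) For $a$ as in Proposition 5, $\mathfrak p(z^{-a})\langle\Gamma\rangle=\vartheta_{g-a}$.*

*(b) At $t=1$, $\mathfrak p\nu\langle\Gamma\rangle=\langle\Gamma\rangle$.*

*Proof.* Reversing the orientation of Σ negates $B$ and $\bar g$, and it preserves δ. Let $Q$ lie in the negative chamber. By (T3) and Proposition 5, the coefficients $c_n$ of $\vartheta_{g-a,Q}$ are those of the bracelet of Γ on the oppositely oriented surface. They do not depend on $a$. So $\vartheta_{g-a,Q}=z^{-a}\vartheta_{g,Q}$, with no powers of $t$, as in Proposition 5. Applying $\mathfrak p$ gives (a).

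Reversing the orientation replaces closed sets by their complements. At $t=1$, this replaces $y$ by $y^{-1}$ in (1). Hence $\vartheta_{g,Q}=\nu\langle\Gamma\rangle$, which gives (b). ∎

From now on, Σ is closed with one puncture, and $A$ consists of notched arcs. Choose Δ containing their plain versions, and let $a\in\mathbb N^\Delta$ list the weights. There are no self-folded triangles.

### The quantum statement

The quantum bracelet $\langle A\rangle$ is defined by applying the Donaldson–Thomas transformation $\mathfrak p\nu$ to the plain arcs.

This transformation can be computed in any seed. To check this, let κ be the crossing of $e_\alpha^\perp$ from its negative side, and let $E(z^m)=z^{m+m_\alpha\omega e_\alpha}$. Mutation at α acts by $\kappa^{-1}$. By mutation invariance of the diagram, it replaces $\mathfrak p$ by $\kappa^{-1}\mathfrak p\kappa^{-1}E^{-1}$. Symmetry of the quantum binomial coefficients gives $\nu\kappa^{-1}\nu=E\kappa$. So $\mathfrak p\nu$ is replaced by $\kappa^{-1}(\mathfrak p\nu)\kappa$, as required.

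Thus $\langle A\rangle=\mathfrak p(z^{-a})$, and Lemma 6(a) gives $\langle C\rangle=\vartheta_{g(C)}$.

### The classical statement

Set $t=1$. Here a notched arc is defined by its laminated lambda length $x_\gamma^{\bowtie}$ [FT]. Lambda lengths can be computed in a finite cover with several punctures, where notched arcs are cluster variables. By the separation formula [FZ], we may take principal coefficients at Δ. Put $\mathbf 1=(1,\dots,1)=n_v/2$ and $u=y^{\mathbf 1}$.

**Proposition 7.** *For $\gamma\in\Delta$ we have $x_\gamma^{\bowtie}=R\cdot\mathfrak p(x_\gamma^{-1})$. Here $R=1$ in genus at least two, and $R=(1+u)^2$ in genus one.*

*Proof. Step 1: a formula for the notched arc.* Choose a finite regular cover $\pi:\tilde\Sigma\to\Sigma$ of the closed surface with at least three punctures, in which all lifts of arcs of Δ have distinct endpoints. It exists because surface groups are residually finite. Let $\pi_*$ identify the variables in each fibre. Then $x_\gamma^{\bowtie}=\pi_*x_{\tilde\gamma}^{\bowtie}$ for any lift $\tilde\gamma$.

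Let $\tilde\gamma$ join $v$ to $v'$. Musiker, Schiffler and Williams prove the following formula ([MSW1, Theorem 12.9], together with their expansion of singly notched arcs):
$$x_{\tilde\gamma}x_{\tilde\gamma}^{\bowtie}=(1-y^{n_v})(1-y^{n_{v'}})+y_{\tilde\gamma}h_vh_{v'}.\tag{7}$$
Here $h_v=1+y_1+y_1y_2+\dots+y_1\cdots y_m$, where $\tilde\gamma\to1\to\dots\to m\to\tilde\gamma$ are the arcs around $v$.

On Σ, list the ends of arcs around the puncture as
$$\gamma\to\alpha_1\to\dots\to\alpha_r\to\gamma\to\beta_1\to\dots\to\beta_s\to\gamma .$$
Let $L_1$ and $L_2$ be the boundary loops of a neighbourhood of γ. The loop $L_1$ has the segments $\alpha_1\to\dots\to\alpha_r$ near the puncture. It has one further segment $\alpha_1\to\alpha_r$, in the triangle with sides $\gamma,\alpha_1,\alpha_r$. Its closed sets are the initial intervals. Therefore
$$g_\Delta(L_1)=e_{\alpha_r}-e_{\alpha_1},\qquad F_1:=y^{\delta_1/2}[L_1]=1+y_{\alpha_1}+\dots+y_{\alpha_1}\cdots y_{\alpha_r}.\tag{8}$$
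The same holds for $L_2$, with the $\beta_j$ in place of the $\alpha_j$. Also $\mathbf 1=e_\gamma+(\delta_1+\delta_2)/2$.

The images of $h_v$ and $h_{v'}$ are $F_1+y_\gamma y^{\delta_1}F_2$ and $F_2+y_\gamma y^{\delta_2}F_1$. Expanding the image of (7) gives
$$\Phi:=x_\gamma x_\gamma^{\bowtie}=(1-u^2)^2+u(1+u^2)[L_1][L_2]+u^2\big([L_1]^2+[L_2]^2\big).\tag{9}$$

*Step 2: the ratio is a series in $u$.* Put $\partial_nz^m=\langle m,n\rangle z^m$. All wall-crossings lie in the group $G$ of exponentials of derivations $\sum_{n\in\mathbb N^\Delta\setminus0}r_ny^n\partial_n$, with $r_n\in\mathbb Q$.

Let $\tilde{\mathfrak p}=\exp\sum r_{\tilde n}y^{\tilde n}\partial_{\tilde n}$ be the analogue of $\mathfrak p$ for $\tilde\Sigma$. It is invariant under deck transformations. Applying its logarithm to the lifts of a variable and averaging shows that $\pi_*\tilde{\mathfrak p}=\mathfrak q\pi_*$, where
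$$\mathfrak q=\exp\Big(\frac1{\deg\pi}\sum r_{\tilde n}\,y^{\pi\tilde n}\partial_{\pi\tilde n}\Big)\in G .$$
By (7), the cluster variable $x^{\bowtie}_{\tilde\gamma}$ is pointed at $-e_{\tilde\gamma}$. So it equals $\vartheta_{-e_{\tilde\gamma}}=\tilde{\mathfrak p}(x_{\tilde\gamma}^{-1})$, by (T1) and Lemma 6(a). Hence $\mathfrak q(x_\gamma^{-1})=x_\gamma^{\bowtie}$.

Let $L$ be a loop on Σ, and let $\tilde L$ be a component of its preimage, of degree $j$ over $L$. Its monodromy is a $j$-th power, so $\pi_*[\tilde L]=T_j([L])$. Lemma 6(b), applied on both surfaces, shows that $\mathfrak q\nu$ and $\mathfrak p\nu$ both fix $T_j([L])$. Hence
$$\log(\mathfrak q\mathfrak p^{-1})=\sum r_ny^n\partial_n$$
annihilates $T_j([L])$.

The terms with $n\in\mathbb Z\mathbf 1$ annihilate every monomial in $y^{\pm1/2}$, because $B\mathbf 1=0$. Suppose another term occurs, and choose one with $n$ of least total degree. The coefficient of $y^{n-j\delta_L/2}$ then gives $\langle g_\Delta(L),n\rangle=0$, for every loop $L$. By (8), applied to all arcs, $n$ takes equal values on any two sides of a triangle. So $n\in\mathbb Z\mathbf 1$, a contradiction.

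Therefore $\mathfrak q\mathfrak p^{-1}$ acts by $z^m\mapsto R^{-\langle m,\mathbf 1\rangle}z^m$ for some $R\in1+u\mathbb Q[[u]]$. In particular, $x_\gamma^{\bowtie}=R\cdot\mathfrak p(x_\gamma^{-1})$.

*Step 3: computing $R$.* For $h\in\mathbb Q[[y]]$, let $h^\natural$ be the sum of the terms of $h$ that are multiples of powers of $u$. We have
$$y^n\partial_n(y^{n'})=\langle\omega n',n\rangle\,y^{n+n'},$$
and this vanishes when $n+n'\in\mathbb Z\mathbf 1$. So $(\varphi h)^\natural=h^\natural$ for all $\varphi\in G$. It follows that
$$\chi(\varphi)=\big(\log(x_\gamma\,\varphi(x_\gamma^{-1}))\big)^\natural$$
is a homomorphism from $G$ to the additive group $u\mathbb Q[[u]]$.

This homomorphism vanishes on the crossing of any wall whose normal is not proportional to $\mathbf 1$. The cluster diagram has no wall with normal $\mathbf 1$: since $B\mathbf 1=0$, such a wall would contain $\omega\mathbf 1$ and so be incoming. Hence $\chi(\mathfrak p)=0$, and
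$$\log R=\chi(\mathfrak q\mathfrak p^{-1})=\chi(\mathfrak q)=(\log\Phi)^\natural .$$

Use the grading of §4 for $\Gamma=L_1+L_2$. Then $\deg u=0$. By (4) and (9), every term of Φ has degree at most zero. So we may replace Φ by its degree-zero part when computing $(\log\Phi)^\natural$. That part is obtained by substituting $y^{\delta_i/2}+y^{-\delta_i/2}$ for $[L_i]$ in (9). It factors as
$$\prod_{\varepsilon_1,\varepsilon_2=\pm1}\big(1+u\,y^{(\varepsilon_1\delta_1+\varepsilon_2\delta_2)/2}\big).$$

The vectors $\delta_1$ and $\delta_2$ are nonzero, and they vanish at γ. So a factor contributes to $(\log\Phi)^\natural$ only if $\varepsilon_1\delta_1+\varepsilon_2\delta_2=0$. Thus $R=(1+u)^2$ if $\delta_1=\delta_2$, and $R=1$ otherwise.

On the torus, $L_1$ and $L_2$ are isotopic, so $\delta_1=\delta_2$. Conversely, if $\delta_1=\delta_2$, then (8) shows that the two triangles adjacent to γ have the same three sides. They then make up all of Σ, which is a torus. ∎

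Proposition 7 and Lemma 6(a) give
$$\langle C\rangle=\prod_{\gamma}(x_\gamma^{\bowtie})^{a_\gamma}\,\langle\Gamma\rangle=R^{\langle a,\mathbf 1\rangle}\,\mathfrak p(z^{-a})\langle\Gamma\rangle=R^{\langle a,\mathbf 1\rangle}\vartheta_{g(C)} .$$
In genus at least two, this completes part 1 of the theorem. On the torus it reads $\langle C\rangle=(1+y_1y_2y_3)^{2k}\vartheta_{g(C)}$. In particular $0\le\vartheta_{g(C)}\le\langle C\rangle$, so $\vartheta_{g(C)}$ is a Laurent polynomial and its frozen variables can be set to 1. Then $u=1$, and the factor is $4^k$. This proves part 2. ∎
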